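\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\L{\Lambda}
\def\E{\mathbb{E}}
\def\U{\mathcal{U}}
\def\C{\mathcal{C}}
\def\one{\mathbf{1}}
\def\dv{\operatorname{div}}

\begin{document}
\title[The gradient Gibbs measure selected by finite graphs]{The gradient Gibbs measure selected by finite graphs for the SOS model on a Cayley tree and on other local limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SOS model with integer heights on a Cayley tree of order $k\geq 2$ has many homogeneous gradient Gibbs measures (GGMs). We determine which of them describes large finite systems. On every sequence of finite connected graphs of bounded degree converging locally to the tree, and at every temperature, the gradient field converges locally in probability to the GGM obtained from zero boundary conditions. In particular, no height-periodic boundary law is ever selected.
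The theorem extends to arbitrary local limits. It holds at all temperatures if the return probabilities of the limit graph decay fast enough, for instance if that graph is non-amenable, and it always holds outside a countable set of temperatures.
On expanders the heights themselves converge, and their mean is asymptotically an integer however high the temperature.
\end{abstract}
\maketitle

{\bf Mathematics Subject Classifications (2010).} 82B26 (primary); 60K35, 05C80 (secondary)

{\bf Key words.} {\em SOS model, Cayley tree, gradient Gibbs measures, boundary law, local weak convergence, expander}.

\section{Introduction}

In an integer-valued height model each vertex $x$ of a graph carries a height $\omega_x\in\Z$, and the energy depends only on the increments along the edges. We study the formal Hamiltonian
$$
H(\omega)=\sum_{\langle x,y\rangle}|\omega_x-\omega_y|^{\alpha},\qquad 1\le \alpha<2 .
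$$
The case $\alpha=1$ is the solid-on-solid (SOS) model. The other exponents, considered on trees in \cite{CKL}, need no extra work. Since $H$ ignores a common shift of all heights, the natural infinite-volume states are {\em gradient Gibbs measures} (GGMs). On $\Z^d$ they are organized by a variational principle, see \cite{FS}, \cite{Sh}.

On a Cayley tree the boundary of a ball is as large as its interior, and this principle is lost. What is known instead is a long list of states. Every normalisable boundary law gives a Gibbs measure \cite{Z}, and every height-periodic one gives a GGM \cite{KS}. For the SOS model, laws of periods $2$, $3$ and $4$ were found by Henning, K\"ulske, Le Ny and Rozikov \cite{HKLR}. Localized and delocalized states coexist \cite{HK}, and at low temperature there are states concentrated near prescribed finite sets of heights \cite{AHKM}. Recently Abbondandolo and Majer \cite{AM} proved that at every temperature there are at least two homogeneous Markov Gibbs measures, one symmetric about an integer and one about a half-integer. See \cite{LT}, \cite{BKRS}, \cite{HS} for related results on homomorphisms and Lipschitz functions on trees.

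These results leave open which state is the thermodynamic phase of the model. The question has a precise form. There are finite graphs without boundary which look locally like the tree, for example random regular graphs. On each of them the gradient field has a unique equilibrium distribution, and one asks for its local limit. For the Ising model this was answered in \cite{DM}, \cite{MMS}, and for the Potts model in \cite{BDS}. For height functions it is known that Lipschitz functions on sufficiently good expanders are nearly flat \cite{PSY}. To our knowledge, the local limit of the SOS model had not been identified, even on random regular graphs.

The main goal of this paper is to identify it, and not only on trees. Call the limit of zero boundary conditions the {\em flat} GGM. Let $G_n$ be finite connected graphs of bounded degree which converge locally to an infinite graph $\mathbf G$. We prove the following.
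\begin{itemize}
\item The gradient field on $G_n$ converges locally in probability to the flat GGM of $\mathbf G$. This holds at all temperatures if $\mathbf G$ is non-amenable, or more generally satisfies condition \eqref{H} below. For arbitrary $\mathbf G$ it holds at all but countably many temperatures (Theorem \ref{t1}).
\item On expanders the mean height is asymptotically an integer, and the heights measured from this integer converge to a Gibbs measure (Theorem \ref{t2}).
\item On the Cayley tree the selected state comes from a normalisable boundary law, is extremal, and has summable correlations at every temperature. It differs from all height-periodic GGMs (Theorem \ref{t3}).
\end{itemize}
The first statement is an analogue, for integer heights, of the convergence of uniform spanning trees to the wired spanning forest \cite{AL}.

The proof adds a small mass term, under which the sign clusters of the surface are finite and the model is determined locally. To remove the mass at {\em every} temperature we need a bound on the clusters which is uniform in the mass (Lemma \ref{screen}). No such bound holds for the Gaussian free field. It is a form of Debye screening, a phenomenon established for the discrete Gaussian model on $\Z^3$ in \cite{GM}. We obtain it by applying the idea of the Chapman--Robbins inequality \cite{CR} to the dual model.

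Several other ingredients are borrowed. Lemma \ref{gin} is Ginibre's inequality \cite{Gi}; for its use with height functions see \cite{AHPS}, \cite{vEL}. A variance bound of the type in Lemma \ref{dual} appears in \cite{vEL}. Sign clusters are used in \cite{Sh}, \cite{CP}, \cite{LO}. The strategy of deducing equality of two ordered states from equality of their energies goes back to Lebowitz \cite{Le}.

Section 2 fixes the notation. Section 3 contains the inequalities and the construction of the flat GGM. In Section 4, the main part, we compute the limiting energy, identify the local limit, and then treat expanders and the Cayley tree.

\section{Preliminaries}

{\it Graphs.} All graphs $G=(V,L)$ are simple and have degrees at most a fixed number $D$. They are connected unless stated otherwise. We write $B_R(x)$ for the ball of radius $R$ around $x$. The Cayley tree $\Gamma^k$ is the infinite tree in which all degrees equal $k+1$.

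Orient the edges arbitrarily. For $b=\langle x,y\rangle$ put $\eta_b=(\nabla\omega)_b=\omega_y-\omega_x$. Let $\nabla^*$ be the adjoint of $\nabla$, and let $\Delta=\nabla^*\nabla$ be the graph Laplacian. Finally, $\langle f,\omega\rangle=\sum_xf_x\omega_x$.

{\it Local limits.} Let $G_n=(V_n,L_n)$ be finite graphs with $|V_n|\to\infty$. They {\em converge locally} to a random rooted graph $(\mathbf G,o)$ if, for every $R$, the ball of radius $R$ around a uniform vertex of $G_n$ converges in law to $B_R(o)$, see \cite{BS}. The graph $\mathbf G$ is then infinite. We denote its law by $\mathbf P$ and the expectation by $\mathbf E$. We will sometimes assume that
\begin{equation}\label{H}
I:=\frac16\int_0^\infty t^3e^{-t\Delta}(o,o)\,dt<\infty\qquad\mathbf P\mbox{-a.s.}
\end{equation}
This holds if $\mathbf G$ is non-amenable, since the heat kernel then decays exponentially. In particular it holds for $\Gamma^k$, $k\ge2$. It also holds for Cayley graphs whose volume grows at least like $R^9$, see \cite{Wo}.

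{\it SOS model.} Fix $\alpha\in[1,2)$. For $\beta>0$ the transfer operator is $Q(i)=e^{-\beta|i|^\alpha}$. For a {\em mass} $m\in[0,1]$ consider the weight
\begin{equation}\label{w}
\prod_{b\in L}Q(\eta_b)\prod_{x\in V}e^{-m\omega_x^2/2}.
\end{equation}
It defines the following probability measures.
\begin{itemize}
\item If $G$ is finite and $m>0$, we get a measure $\mu_{G,m}$ on $\Z^V$. Its partition function is $Z_G(\beta,m)$.
\item If $G$ is finite and $m=0$, we get a measure $\nu_G$ on the space $\Z^V/\Z$ of gradient configurations. Its partition function is $Z_G(\beta,0)$.
\item If $\L\subsetneq V$ is finite, we get a measure $\mu^0_{\L,m}$ on the configurations which vanish outside $\L$. We write $\mu^0_\L=\mu^0_{\L,0}$.
\end{itemize}
For finite $G$ and any vertex $x_0$, the measure $\nu_G$ is the law of the gradient under $\mu^0_{V\setminus\{x_0\}}$.

{\it Gradient Gibbs measures.} On an infinite graph, a {\em Gibbs measure} is a probability measure on $\Z^V$ whose conditional law in each finite $\L$, given the heights outside $\L$, is proportional to \eqref{w} with $m=0$. A {\em GGM} is a probability measure on $\Z^V/\Z$ with the same property, where the heights outside $\L$ are given only up to a common constant.

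{\it Local convergence of measures.} A {\em local observable} is a bounded function $O(G,x,\omega)$ which, for some $r$, depends only on the isomorphism class of the rooted ball $B_r(x)$ together with its heights. It is a {\em gradient observable} if it is unchanged when a constant is added to $\omega$.

\begin{defn}
Random configurations $\omega$ on $G_n$ {\em converge locally in probability} to a measure $\mu_{\mathbf G}$ if
$$
\frac1{|V_n|}\sum_{x\in V_n}O(G_n,x,\omega)\longrightarrow \mathbf E\,\mu_{\mathbf G}\big(O(\mathbf G,o,\cdot)\big)
$$
in probability for every local observable. For gradient measures we require this only for gradient observables.
\end{defn}

\section{Correlation inequalities and the flat gradient Gibbs measure}

{\it Monotonicity.} Let $W$ be a finite set. Denote by $\C$ the cone of all functions $\Psi:\Z^W\to[0,\infty]$ which are pointwise limits of finite sums $\sum_ja_j(1-\cos\langle f_j,\omega\rangle)$ with $a_j\ge0$ and $f_j\in\R^W$. This cone is closed under pointwise limits, and $e^{-\Psi}$ is positive definite for every $\Psi\in\C$. For $0<a<2$ and $i\in\Z$ we have
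\begin{equation}\label{levy}
|i|^a=c_a\int_\R\frac{1-\cos ti}{|t|^{1+a}}\,dt,\qquad \one_{i\neq0}=\frac1{2\pi}\int_{-\pi}^{\pi}(1-\cos ti)\,dt,
\end{equation}
with $c_a>0$. The first formula also holds for real $i$. It follows that $\C$ contains the following functions.
\begin{enumerate}[(i)]
\item $|\langle f,\omega\rangle|^a$ for $0<a\le2$, and $\infty\cdot\one\{\langle f,\omega\rangle\ne0\}$.
\item $V_0(\eta_b)$, where $V_0(i):=\beta|i|^\alpha-\gamma\one_{i\ne0}$ and $\gamma:=2\beta c_\alpha\pi^{-\alpha}$. Indeed, by \eqref{levy}, $V_0$ is an integral of $1-\cos ti$ against a positive measure.
\item $\psi(|\omega_x|)$, where $\psi$ is concave and nondecreasing on $\{0,1,\dots\}$ with $\psi(0)=0$. Such a $\psi(j)$ is a positive combination of $j$ and the functions $\min(j,r)$, and $r-\min(|i|,r)$ is positive definite on $\Z$.
\end{enumerate}
With $p:=1-e^{-\gamma}$ we can write
\begin{equation}\label{FK}
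Q(i)=e^{-V_0(i)}\big(1-p+p\one_{i=0}\big).
\end{equation}

If $\Psi\in\C$ and $e^{-\Psi}$ is summable, let $\mu_\Psi$ be the probability measure proportional to $e^{-\Psi}$. The measures $\mu_{G,m}$ and $\mu^0_{\L,m}$ are of this form.

\begin{lemma}\label{gin}
For real positive definite functions $g,h$ on $\Z^W$ we have $\mu_\Psi(gh)\ge\mu_\Psi(g)\mu_\Psi(h)$. Consequently, adding an element of $\C$ to $\Psi$ increases the expectation of $\cos\langle f,\omega\rangle$ and decreases that of $|\langle f,\omega\rangle|^a$, $0<a\le2$.
\end{lemma}
\begin{proof}
By Bochner's theorem we may take $g=\cos\langle f,\cdot\rangle$ and $h=\cos\langle f',\cdot\rangle$. For two independent samples $\omega,\omega'$ put $u=\omega+\omega'$ and $v=\omega-\omega'$. The weight of $(u,v)$ is
$$
K(u,v)=\one\{u\equiv v \bmod 2\}\,e^{-\Psi(\frac{u+v}2)-\Psi(\frac{u-v}2)}.
$$
A term $a(1-\cos\langle f_j,\cdot\rangle)$ of $\Psi$ contributes the factor
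$$
e^{-2a}\exp\Big(2a\cos\tfrac{\langle f_j,u\rangle}2\cos\tfrac{\langle f_j,v\rangle}2\Big),
$$
which is a positive semidefinite kernel in $(u,v)$. So is the parity constraint. Products and limits preserve this property, so $K$ is positive semidefinite. Moreover
$$
(g(\omega)-g(\omega'))(h(\omega)-h(\omega'))=4s(u)s(v),\qquad s(u):=\sin\tfrac{\langle f,u\rangle}2\sin\tfrac{\langle f',u\rangle}2 .
$$
Summing against $K$ proves the inequality. For the consequence take $h=e^{-\Psi'}$ with $\Psi'\in\C$. Then use \eqref{levy} for $a<2$, and let $f\to0$ along a ray for $a=2$.
\end{proof}

Thus the expectation of $\cos\langle f,\omega\rangle$ increases when $\beta$ or $m$ increases, and when $\L$ shrinks.

{\it The dual model.} Let $\hat Q(t)=\sum_iQ(i)e^{-\mathrm iti}$. By \eqref{FK}, $Q=(1-p)e^{-V_0}+p\delta_0$, so $\hat Q\ge p>0$. Hence $U:=-\log\hat Q$ is smooth and $2\pi$-periodic, and
$$
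\kappa:=\max\{1,\|U''\|_\infty,\|U''''\|_\infty\}
$$
is a locally bounded function of $\beta$.

Let $G$ be finite, not necessarily connected, and let $m>0$. For a vector $j=((j_b)_{b\in L},(j_x)_{x\in V})$ put $\dv j(x)=(\nabla^*j)(x)+j_x$. Define
\begin{gather*}
\mathcal X=\big\{\vartheta\in(\R/2\pi\Z)^L\times\R^V:\ \dv\vartheta\equiv0 \bmod 2\pi\big\},\\
\U(\vartheta)=\sum_{b\in L}U(\vartheta_b)+\sum_{x\in V}\frac{\vartheta_x^2}{2m}.
\end{gather*}
The set $\mathcal X$ is a group. Its Haar measure is Lebesgue measure in the edge variables times counting measure in the vertex variables. Let $\E$ denote expectation for the probability measure on $\mathcal X$ with density proportional to $e^{-\U}$. We write $\partial_j$ for the derivative in direction $j$.

\begin{lemma}\label{dual}
If $j$ is real and $f=\dv j$, then
\begin{equation}\label{var}
\mu_{G,m}\big(\langle f,\omega\rangle^2\big)=\E\,\partial_j^2\U-\E(\partial_j\U)^2\le\kappa\sum_{b\in L}j_b^2+\frac1m\sum_{x\in V}j_x^2 .
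\end{equation}
\end{lemma}
\begin{proof}
Insert $Q(\eta_b)=\frac1{2\pi}\int_{-\pi}^\pi\hat Q(\vartheta_b)e^{\mathrm i\vartheta_b\eta_b}d\vartheta_b$ into \eqref{w}. At each vertex apply the Poisson formula
$$
\sum_{i\in\Z}e^{-mi^2/2}e^{\mathrm isi}=\sqrt{2\pi/m}\sum_{\vartheta_x\in-s+2\pi\Z}e^{-\vartheta_x^2/2m}.
$$
This shows that $Z_G(\beta,m)\,\mu_{G,m}(e^{-\mathrm it\langle f,\omega\rangle})$ is a constant, independent of $t$, times $\int_{\mathcal X}e^{-\U(\vartheta+tj)}d\vartheta$. Differentiate twice at $t=0$, which is allowed because of the Gaussian tails.
\end{proof}

Taking $j_x=0$, using Lemma \ref{gin}, and letting $m\to0$ if necessary, we obtain for all $m\in[0,1]$
\begin{equation}\label{flow}
\mu^0_{\L,m}\big(\langle f,\omega\rangle^2\big)\le\kappa\sum_bj_b^2\qquad\mbox{whenever }\nabla^*j=f\mbox{ on }\L .
\end{equation}
This is also valid in infinite graphs, since only the edges meeting $\L$ matter. In particular $\eta_b^2$ has expectation at most $\kappa$ under each of $\mu_{G,m}$, $\nu_G$ and $\mu^0_{\L,m}$.

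{\it The flat measure.} Let $G$ be infinite. As $\L\uparrow V$, the characteristic functions of $\mu^0_\L$ decrease, and the gradients are tight. Hence the gradient field converges in law.

\begin{defn}
The limit law $\nu^0_G$ is called the {\em flat GGM} of $G$.
\end{defn}

It is a GGM, because each finite-volume conditional probability involves only finitely many gradients. It does not depend on the exhaustion, so it is invariant under automorphisms. If $G$ is transient, there is a flow of finite energy from each vertex to infinity. Then \eqref{flow} shows that the heights are tight as well, and $\mu^0_\L$ converges to a Gibbs measure $\mu^0_G$ whose gradient has law $\nu^0_G$.

{\it Screening.} With $f\equiv1$, inequality \eqref{var} only bounds the variance of $\sum_x\omega_x$ by $|V|/m$. This is the exact order for real Gaussian heights. For integer heights we can do much better, because the dual model may be shifted by flows with divergence $2\pi\delta_x$.

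\begin{lemma}\label{screen}
Let $G$ be finite, $0<m\le1$ and $K>0$. Put
$$A=A(K):=\{x\in V:(\Delta+m)^{-4}(x,x)\le K\}.$$
Then
$$
\mu_{G,m}\Big(\Big(\sum_{x\in A}\omega_x\Big)^2\Big)\le C_K|A|,
$$
where $C_K$ depends only on $K$, $D$ and an upper bound for $\kappa$.
\end{lemma}
\begin{proof}
Let $g_x=(\Delta+m)^{-1}\delta_x$, which is a nonnegative function. Put $j^x=2\pi(\nabla g_x,mg_x)$. Then $\dv j^x=2\pi\delta_x$, so $j^x$ defines an element of $\mathcal X$. Write $\partial_x=\partial_{j^x}$ and $d_xh=h(\cdot+j^x)-h$, and set
$$
F_x(\vartheta)=e^{\U(\vartheta)-\U(\vartheta-j^x)} .
$$
Invariance of Haar measure under the shifts $j^x$ and $j^x+j^y$ gives
\begin{equation}\label{shift}
\E F_x=1,\qquad\E[(F_x-1)h]=\E\,d_xh,\qquad \E[F_xF_y]=\E\,e^{S_{xy}},
\end{equation}
where $S_{xy}:=d_xd_y\U$.

Put $X=\sum_{x\in A}\partial_x\U$ and $Y=\sum_{x\in A}(F_x-1)$. Apply the identity in \eqref{var} with $j=\sum_{x\in A}j^x$, and use $X^2\ge2XY-Y^2$. Together with \eqref{shift} this yields
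\begin{align*}
4\pi^2\mu_{G,m}\Big(\Big(\sum_{x\in A}\omega_x\Big)^2\Big)
&\le\sum_{x,y\in A}\E\big[\partial_x\partial_y\U-d_x\partial_y\U-d_y\partial_x\U+e^{S_{xy}}-1\big]\\
&=\sum_{x,y\in A}\E\big[T_{xy}+e^{S_{xy}}-1-S_{xy}\big],
\end{align*}
where $T_{xy}:=(d_x-\partial_x)(d_y-\partial_y)\U$. The terms which are bilinear in $j^x$ and $j^y$ have cancelled. To estimate what remains, let
$$
a_{xy}=\sum_{b\in L}|j^x_bj^y_b|+\frac1m\sum_{z\in V}|j^x_zj^y_z| .
$$
By Taylor's formula $|S_{xy}|\le\kappa a_{xy}$. The quadratic part of $\U$ does not contribute to $T_{xy}$, so
$$|T_{xy}|\le\frac\kappa4\sum_b(j^x_bj^y_b)^2\le\frac\kappa4a_{xy}^2.$$
Each summand above is therefore at most $\kappa^2a_{xy}^2e^{\kappa a_{xy}}$.

It remains to bound $a_{xy}$. We have $|(\nabla g_x)_{\langle u,v\rangle}|\le g_x(u)+g_x(v)$ and $-\Delta g_y\le mg_y$. Hence
$$
\sum_b|(\nabla g_x)_b(\nabla g_y)_b|\le\langle g_x,(2\deg-\Delta)g_y\rangle\le(2D+m)\langle g_x,g_y\rangle .
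$$
Thus $a_{xy}\le c\,(\Delta+m)^{-2}(x,y)$ with $c=8\pi^2(D+1)$. For $x\in A$ this gives
$$\sum_ya_{xy}^2\le c^2(\Delta+m)^{-4}(x,x)\le c^2K,$$
and in particular $a_{xy}\le c\sqrt K$. We may take $C_K=\kappa^2c^2Ke^{\kappa c\sqrt K}$.
\end{proof}

{\it Sign clusters.} Given $\omega$, declare each edge $\langle x,y\rangle$ {\em open}, independently, with probability
$$
1-\frac{Q(|\omega_x|+|\omega_y|)}{Q(\omega_x-\omega_y)} .
$$
This probability vanishes unless $\omega_x\omega_y>0$. We write $\mathsf P$ and $\mathsf E$ for the joint law of heights and edges, $C_x$ for the open cluster of $x$, and $x\leftrightarrow y$ if $y\in C_x$.

In the joint law a closed edge has weight $Q(|\omega_x|+|\omega_y|)$. So changing the sign of all heights in one cluster preserves the weight. Let $h$ be odd, nonnegative on the positive integers, and of at most linear growth. For $\mu=\mu_{G,m}$ and for $\mu=\mu^0_{\L,m}$ we get
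\begin{equation}\label{two}
\mu\big(h(\omega_x)h(\omega_y)\big)=\mathsf E\big[\,|h(\omega_x)h(\omega_y)|\,;\,x\leftrightarrow y\big].
\end{equation}
In particular $\mu(\omega_x\omega_y)\ge\mathsf P(x\leftrightarrow y)$ for $x\ne y$.

\begin{lemma}\label{markov}
Let $S\subset\L\subsetneq V$ be finite and let $f$ be supported in $S$. Suppose that the conditional law of $\omega$ in $\L$, given the heights outside, is proportional to \eqref{w}. Let $W$ be the union of the clusters contained in $\L$. Then on the event $\{S\subset W\}$ the conditional expectation
$$\mathsf E\big[e^{\mathrm i\langle f,\omega\rangle}\mid W,\ \omega_{V\setminus W}\big]$$
is real and at least $\mu^0_{\L,m}(\cos\langle f,\omega\rangle)$. In particular, for finite $G$ and $m>0$,
\begin{equation}\label{cmp}
0\le\mu^0_{\L,m}(\cos\langle f,\omega\rangle)-\mu_{G,m}(\cos\langle f,\omega\rangle)\le2\,\mathsf P(S\leftrightarrow V\setminus\L).
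\end{equation}
\end{lemma}
\begin{proof}
The event $\{W=W_0\}$ says that all edges leaving $W_0$ are closed, and that each vertex of $\L\setminus W_0$ is joined to $V\setminus\L$ by an open path avoiding $W_0$. The second condition involves no edge meeting $W_0$.

So, conditionally, the heights in $W_0$ have the weight \eqref{w}, except that an edge from $x\in W_0$ to a vertex $y\notin W_0$ has weight
$$
Q(|\omega_x|+|\omega_y|)=Q(\omega_x)Q(\omega_y)e^{-\psi(|\omega_x|)},\qquad\psi(j):=\beta\big[(j+|\omega_y|)^\alpha-j^\alpha-|\omega_y|^\alpha\big].
$$
Since $1\le\alpha<2$, the function $\psi$ is concave and nondecreasing, and $\psi(0)=0$. By (i) and (iii), the conditional law arises from $\mu^0_{\L,m}$ by adding an element of $\C$ to the Hamiltonian. It is therefore even, and Lemma \ref{gin} gives the first claim.

Taking expectations gives the upper bound in \eqref{cmp}. The lower bound is Lemma \ref{gin}.
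\end{proof}

{\it The energy determines the state.} The last inequality of this section bounds the distance between two of our measures by the difference of their energies.

\begin{lemma}\label{rigid}
Let $G$ be finite, $\L\subsetneq V$ and $F\subset L$. For every $\zeta\in\Z^F$,
$$
\big|\nu_G(\eta_F=\zeta)-\mu^0_\L(\eta_F=\zeta)\big|\le\frac{\beta}{\gamma}\,p^{1-|F|}\sum_{b\in F}\Big(\nu_G(|\eta_b|^\alpha)-\mu^0_\L(|\eta_b|^\alpha)\Big).
$$
\end{lemma}
\begin{proof}
Choose $x_0\notin\L$, and put $\mu=\mu^0_{V\setminus\{x_0\}}$ and $\mu'=\mu^0_\L$. Then $\mu'=\mu(\cdot\mid E)$, where $E=\{\omega=0\mbox{ outside }\L\}$.

By Lemma \ref{gin}, the characteristic function of $\eta_F$ is at least as large under $\mu'$ as under $\mu$. Fourier inversion gives
\begin{equation}\label{r1}
|\mu'(\eta_F=\zeta)-\mu(\eta_F=\zeta)|\le\mu'(\eta_F=0)-\mu(\eta_F=0).
\end{equation}

Next expand \eqref{FK} on the edges of $F$. This produces a random set $\xi\subset F$ which, given $\omega$, contains each edge of $F$ with $\eta_b=0$ independently with probability $p$. Let $\tilde\mu$ be defined as $\mu$, with $Q$ replaced by $e^{-V_0}$ on $F$. The laws of $\xi$ under $\mu$ and $\mu'$ are strictly positive, and are given by
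$$
P(\xi)\propto\Big(\frac p{1-p}\Big)^{|\xi|}\tilde\mu(\eta_\xi=0),\qquad P'(\xi)\propto\Big(\frac p{1-p}\Big)^{|\xi|}\tilde\mu(\{\eta_\xi=0\}\cap E).
$$
By (i) and (ii), Lemma \ref{gin} applies to $\tilde\mu(\cdot\mid\eta_{\xi\cap\xi'}=0)$. Apply it to the indicators of $\{\eta_\xi=0\}$ and $\{\eta_{\xi'}=0\}\cap E$, which are positive definite. The result is
$$P'(\xi\cup\xi')P(\xi\cap\xi')\ge P(\xi)P'(\xi').$$
By Holley's theorem \cite{Ho}, this condition implies that $P'$ stochastically dominates $P$. The function $|\xi|-\one\{\xi=F\}$ is increasing, so
\begin{equation}\label{r2}
p^{|F|}\big(\mu'(\eta_F=0)-\mu(\eta_F=0)\big)\le p\sum_{b\in F}\big(\mu'(\eta_b=0)-\mu(\eta_b=0)\big).
\end{equation}

Finally, (ii) and Lemma \ref{gin} give $\mu'(V_0(\eta_b))\le\mu(V_0(\eta_b))$. This means
\begin{equation}\label{r3}
\gamma\big(\mu'(\eta_b=0)-\mu(\eta_b=0)\big)\le\beta\big(\mu(|\eta_b|^\alpha)-\mu'(|\eta_b|^\alpha)\big).
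\end{equation}
Combine \eqref{r1}, \eqref{r2} and \eqref{r3}.
\end{proof}

\section{Local limits}

Throughout this section $G_n$ converges locally to $(\mathbf G,o)$, and $N=|V_n|$. For $m\in[0,1]$ consider the energy densities
$$
e_n(\beta,m)=\frac1N\sum_{b\in L_n}\mu_{G_n,m}(|\eta_b|^\alpha),\qquad
e_{n,R}(\beta,m)=\frac1{2N}\sum_{x\in V_n}\sum_{y\sim x}\mu^0_{B_R(x),m}(|\omega_x-\omega_y|^\alpha),
$$
where $\mu_{G_n,0}$ stands for $\nu_{G_n}$. Both are at most $D\kappa$, and $e_{n,R}\le e_n$ by Lemma \ref{gin}.

There are finitely many balls of radius $R+1$. Hence $e_{n,R}$ converges, as $n\to\infty$, to a function $e^R(\beta,m)$ which is continuous on $(0,\infty)\times[0,1]$. By Lemma \ref{gin} it is nondecreasing in $R$ and nonincreasing in $\beta$ and $m$. Put
$$
e(\beta,m)=\sup_Re^R(\beta,m).
$$
Interchanging suprema shows that $e(\beta,m)\uparrow e(\beta,0)$ as $m\downarrow0$. Since $\alpha<2$ and the second moments are bounded, $e(\beta,0)$ is the energy density of $\nu^0_{\mathbf G}$.

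\subsection{The model with positive mass}

Under $\mu_{G_n,m}$ let
$$q_n(R)=\frac1N\sum_{x\in V_n}\mathsf P(|C_x|\ge R).$$

\begin{lemma}\label{size}
For $0<m\le1$ and $K>0$ we have
$$
q_n(R)\le\frac4R\Big(1+\frac1m\Big),\qquad\limsup_{n\to\infty}q_n(R)\le2\,\mathbf P(I\ge K)+\frac4R(1+C_K).
$$
\end{lemma}
\begin{proof}
Let $A\subset V_n$, and let $C$ be a cluster with $|C|\ge R$. Either $|C\setminus A|\ge|C|/2$, or $|C\cap A|\ge|C|/2$. In the second case $|C|\le4|C\cap A|^2/R$. Summing over clusters and using \eqref{two}, we get
$$
Nq_n(R)\le2|V_n\setminus A|+\frac4R\Big(|A|+\mu_{G_n,m}\Big(\Big(\sum_{x\in A}\omega_x\Big)^2\Big)\Big).
$$
The choice $A=V_n$ and inequality \eqref{var} give the first bound.

For the second take $A=A(K)$ and apply Lemma \ref{screen}. For fixed $m$, the function $(\lambda+m)^{-4}$ is a uniform limit of polynomials on $[0,2D]$. Hence $(\Delta+m)^{-4}(x,x)$, at a uniform vertex $x$ of $G_n$, converges in law to $(\Delta+m)^{-4}(o,o)$. The latter is at most $I$. Therefore
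\begin{equation}\label{good}
\limsup_{n\to\infty}\frac{|V_n\setminus A(K)|}N\le\mathbf P(I\ge K),
\end{equation}
which finishes the proof.
\end{proof}

\begin{pro}\label{p1}
For $m>0$ we have $e_n(\beta,m)\to e(\beta,m)$. If \eqref{H} holds, then $e(\cdot,0)$ is continuous.
\end{pro}
\begin{proof}
Let $b=\langle x,y\rangle$ and $\varepsilon_b=\mathsf P(|C_x|\ge R)+\mathsf P(|C_y|\ge R)$. By \eqref{cmp} with $S=\{x,y\}$, and since $\mu_{G_n,m}(\eta_b^2)\le\kappa$,
$$
0\le\mu^0_{B_R(x),m}(\cos t\eta_b)-\mu_{G_n,m}(\cos t\eta_b)\le\min\{2\varepsilon_b,\kappa t^2/2\}.
$$
Integrate against $c_\alpha|t|^{-1-\alpha}dt$, sum over the edges, and use Jensen's inequality. We obtain
$$
0\le e_n(\beta,m)-e_{n,R}(\beta,m)\le C\,q_n(R)^{1-\alpha/2},
$$
where $C$ depends only on $\alpha$, $D$ and an upper bound for $\kappa$. Let $n\to\infty$ and then $R\to\infty$. The first bound of Lemma \ref{size} gives $e_n(\beta,m)\to e(\beta,m)$.

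Now assume \eqref{H}. The second bound of Lemma \ref{size} shows that $e(\beta,m)-e^R(\beta,m)\to0$ as $R\to\infty$, uniformly in $m\in(0,1]$ and locally uniformly in $\beta$. The estimate passes to the limit $m\downarrow0$. So $e(\cdot,0)$ is a locally uniform limit of continuous functions.
\end{proof}

\subsection{Removing the mass}

\begin{lemma}\label{press}
For $0<m\le1$,
$$
\limsup_{n\to\infty}\frac1N\big|\log Z_{G_n}(\beta,m)-\log Z_{G_n}(\beta,0)\big|\le2\kappa\sqrt m .
$$
\end{lemma}
\begin{proof}
Write $Z(m)=Z_{G_n}(\beta,m)$ and fix a vertex $x_0$. Dropping the mass at all other vertices gives $Z(m)\le Z(0)\sum_ie^{-mi^2/2}$.

For the lower bound we first go from mass $0$ to mass $N^{-3}$. Summing along a path shows that $\nu_{G_n}((\omega_x-\omega_{x_0})^2)\le\kappa N^2$. Keeping only the configurations with $\omega_{x_0}=0$ and applying Jensen's inequality, we get
$$Z(N^{-3})\ge e^{-\kappa/2}Z(0).$$

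Next let $s\in(0,1]$ and $\ell=\min\{N,\lceil s^{-1/2}\rceil\}$. Each vertex $x$ lies in a subtree with $\ell$ vertices. There is a vector $j$ supported on this subtree with $\dv j=\delta_x$, with $j_z=1/\ell$ at its vertices, and with $|j_b|\le1$ on its edges. By \eqref{var},
$$
\mu_{G_n,s}(\omega_x^2)\le\kappa(\ell-1)+\frac1{s\ell}\le\frac{2\kappa}{\sqrt s}+\frac1{sN}.
$$
Since $\frac d{ds}\log Z(s)=-\frac12\sum_x\mu_{G_n,s}(\omega_x^2)$, integration over $[N^{-3},m]$ gives
$$\log Z(m)\ge\log Z(N^{-3})-2\kappa\sqrt m\,N-\tfrac32\log N.$$
The two lower bounds together prove the lemma.
\end{proof}

\begin{pro}\label{p2}
If $e(\cdot,0)$ is continuous at $\beta$, then $e_n(\beta,0)\to e(\beta,0)$.
\end{pro}
\begin{proof}
For $0<\beta_1<\beta_2$ and $m\ge0$ we have
$$
\int_{\beta_1}^{\beta_2}e_n(\beta,m)\,d\beta=\frac1N\log\frac{Z_{G_n}(\beta_1,m)}{Z_{G_n}(\beta_2,m)} .
$$
By Lemma \ref{press}, Proposition \ref{p1} and bounded convergence,
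$$
\lim_{n\to\infty}\int_{\beta_1}^{\beta_2}e_n(\beta,0)\,d\beta=\lim_{m\downarrow0}\int_{\beta_1}^{\beta_2}e(\beta,m)\,d\beta=\int_{\beta_1}^{\beta_2}e(\beta,0)\,d\beta .
$$
The functions $e_n(\cdot,0)$ are nonincreasing. So convergence of these integrals implies convergence at every continuity point of the limit.
\end{proof}

\subsection{Gradient Gibbs measures arising from finite graphs: Identification}

We can now prove the main result.

\begin{thm}\label{t1}
Let $1\le\alpha<2$. Let $G_n$ be finite connected graphs of bounded degree, with $|V_n|\to\infty$, converging locally to $(\mathbf G,o)$.
\begin{itemize}
\item[1.] There is an at most countable set $\mathcal B\subset(0,\infty)$, depending only on $\alpha$ and the law of $(\mathbf G,o)$, such that for all $\beta\notin\mathcal B$ the measures $\nu_{G_n}$ converge locally in probability to the flat GGM $\nu^0_{\mathbf G}$.
\item[2.] If \eqref{H} holds, in particular if $\mathbf G$ is non-amenable, then this convergence holds for every $\beta>0$. Moreover, the limiting energy density is continuous in $\beta$.
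\end{itemize}
\end{thm}
\begin{proof}
Let $\mathcal B$ be the set of discontinuities of the monotone function $e(\cdot,0)$. It is at most countable, and under \eqref{H} it is empty by Proposition \ref{p1}. Fix $\beta\notin\mathcal B$ and a gradient observable $O$ of range $r$ with $|O|\le1$. Write $O_x=O(G_n,x,\omega)$, and let $F_x$ be the set of edges of $B_r(x)$. For $R>r$ put
$$
\delta_R(x)=\sum_{b\in F_x}\Big(\nu_{G_n}(|\eta_b|^\alpha)-\mu^0_{B_R(x)}(|\eta_b|^\alpha)\Big)\ge0 .
$$
If $u$ is an endpoint of an edge of $F_x$, then $B_{R-r}(u)\subset B_R(x)$. So Lemma \ref{gin} gives
$$
\frac1N\sum_x\delta_R(x)\le C_r\big(e_n(\beta,0)-e_{n,R-r}(\beta,0)\big),
$$
with $C_r$ depending only on $r$ and $D$. By Proposition \ref{p2}, the right-hand side tends to zero as $n\to\infty$ and then $R\to\infty$.

Let $x,y$ be at distance greater than $2R+1$. Put $\L=B_R(x)\cup B_R(y)$ and $F=F_x\cup F_y$. Then $\mu^0_\L$ is the product of $\mu^0_{B_R(x)}$ and $\mu^0_{B_R(y)}$. Apply Lemma \ref{rigid} to the patterns $\zeta$ with all $|\zeta_b|\le M$, and Chebyshev's inequality to the others. The total variation distance between the laws of $\eta_F$ under $\nu_{G_n}$ and $\mu^0_\L$ is then at most
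$$
C'\big(\delta_R(x)+\delta_R(y)\big)+C''M^{-2}.
$$
Here neither constant depends on $n$, $R$, $x$ or $y$, and $C''$ does not depend on $M$.

Let $\bar O_x=\mu^0_{B_R(x)}(O_x)$. The product $(O_x-\bar O_x)(O_y-\bar O_y)$ has mean zero under $\mu^0_\L$. Only a fraction $O(1/N)$ of the pairs $(x,y)$ are at distance at most $2R+1$. Letting $n$, $R$ and $M$ tend to infinity in this order, we conclude that
$$
\lim_{R\to\infty}\limsup_{n\to\infty}\nu_{G_n}\Big(\Big(\frac1N\sum_x(O_x-\bar O_x)\Big)^2\Big)=0 .
$$
Finally, $\frac1N\sum_x\bar O_x\to\mathbf E\,\mu^0_{B_R(o)}(O)$ as $n\to\infty$, and this tends to $\mathbf E\,\nu^0_{\mathbf G}(O)$ as $R\to\infty$.
\end{proof}

\subsection{Heights on expanders}

The graphs $G_n$ are {\em expanders} if all nonzero eigenvalues of their Laplacians are at least some fixed $\lambda>0$. Let $\bar\omega=\frac1N\sum_x\omega_x$, and let $[\bar\omega]$ be the nearest integer, with ties rounded up. Both $\omega-\bar\omega$ and $\omega-[\bar\omega]$ are functions of the gradient field.

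\begin{thm}\label{t2}
Let $G_n$ be expanders of bounded degree converging locally to $(\mathbf G,o)$. For every $\beta>0$ the following holds under $\nu_{G_n}$.
\begin{itemize}
\item[1.] $\bar\omega-[\bar\omega]\to0$ in probability.
\item[2.] The heights $\omega-[\bar\omega]$ converge locally in probability to the Gibbs measure $\mu^0_{\mathbf G}$.
\end{itemize}
\end{thm}
\begin{proof}
The empirical eigenvalue distribution of $\Delta$ on $G_n$ converges to the expected spectral measure of $\Delta$ at $o$. Hence the spectral measure at $o$ is almost surely supported in $[\lambda,2D]$. In particular $\mathbf G$ is transient and \eqref{H} holds.

Put $\Pi=1-\Delta/(2D)$, $\rho=1-\lambda/(2D)$ and $h=\Pi^R\omega$. On $G_n$ we have
$$
\frac1N\sum_x\nu_{G_n}\big((h_x-\bar\omega)^2\big)\le\frac{\rho^{2R}}{\lambda N}\sum_b\nu_{G_n}(\eta_b^2)\le\frac{D\kappa}\lambda\rho^{2R}.
$$
On $\mathbf G$, inequality \eqref{flow} with $f=\Pi^R\delta_o$ and $j=\nabla\Delta^{-1}f$ gives
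$$\mu^0_{\mathbf G}(h_o^2)\le\kappa\rho^{2R}/\lambda.$$

For fixed $R$ and $r$, the configuration $\omega-h_x$ on $B_r(x)$ is a local function of the gradient field. By Theorem \ref{t1}, its empirical distribution over $x$ converges to the law of $\omega-h_o$ on $B_r(o)$. Now let $R\to\infty$ and use the two estimates above. It follows that the empirical distribution of $\omega-\bar\omega$ on $B_r(x)$ converges weakly, in probability, to the law of $\omega$ on $B_r(o)$ under $\mu^0_{\mathbf G}$.

This limit is concentrated on integer configurations, while all the numbers $\omega_x-\bar\omega$ have the same fractional part. This proves the first assertion, and the second follows.
\end{proof}

\subsection{The selected boundary law on the Cayley tree}

Recall that a homogeneous {\em boundary law} on $\Gamma^k$ is a positive solution of $l=c\,(Q*l)^k$ on $\Z$, for some $c>0$. It is {\em normalisable} if $l\in\ell^{1+1/k}$. In that case it defines a Markov chain Gibbs measure, whose marginal on $B_{r+1}(o)$ is proportional to
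\begin{equation}\label{mc}
\prod_{d(o,y)=r+1}l(\omega_y)\prod_{b\subset B_{r+1}(o)}Q(\eta_b),
\end{equation}
see \cite{Z}. A periodic boundary law defines a GGM instead, see \cite{KS}, \cite{HKLR}. Put
$$l_0=\delta_0,\qquad l_{R+1}=\Big(\frac{Q*l_R}{(Q*l_R)(0)}\Big)^k.$$

\begin{thm}\label{t3}
Let $k\ge2$, $1\le\alpha<2$ and $\beta>0$, and write $\mu^0$, $\nu^0$ for the flat measures of $\Gamma^k$.
\begin{itemize}
\item[1.] On every sequence of finite connected graphs of bounded degree converging locally to $\Gamma^k$, the gradient field converges locally in probability to $\nu^0$.
\item[2.] The limit $l=\lim_Rl_R$ exists and is a normalisable boundary law, and $\mu^0$ is its Markov chain.
\item[3.] The measure $\nu^0$ differs from every GGM associated with a height-periodic boundary law.
\item[4.] $\sum_y\mu^0(\omega_o\omega_y)<\infty$, and $\mu^0$ is an extremal Gibbs measure.
\end{itemize}
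\end{thm}
\begin{proof}
1. The tree is non-amenable, so this is a case of Theorem \ref{t1}.

2. The law $\pi_R$ of $\omega_o$ under $\mu^0_{B_R(o)}$ satisfies $\pi_R/\pi_R(0)=l_{R+1}^{1+1/k}$. It converges to the marginal $\pi$ of $\mu^0$, which is strictly positive because $\mu^0$ is a Gibbs measure. So the $l_R$ are uniformly bounded and converge pointwise to
$$l=(\pi/\pi(0))^{k/(k+1)}\in\ell^{1+1/k}.$$
Dominated convergence gives the boundary law equation. The marginal of $\mu^0_{B_R(o)}$ on $B_{r+1}(o)$ is proportional to \eqref{mc} with $l_{R-r}$ in place of $l$. Let $R\to\infty$.

3. Under $\nu^0$ the variance of $\omega_x-\omega_y$ is at most $4\mu^0(\omega_o^2)$ for all $x,y$. Under the GGM of a $q$-periodic boundary law, the increments along a path are independent given a hidden $\Z_q$-valued chain. Their conditional laws belong to a finite family of non-degenerate distributions. Hence $\omega_x-\omega_y$ is not tight as $d(x,y)\to\infty$, compare \cite{HK}.

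4. Take connected $(k+1)$-regular graphs $G_n$ with girth tending to infinity. Fix $m\in(0,1]$ and $K>I$, and let $h$ be the truncation of the identity at $\pm M$. By \eqref{two},
$$0\le\mu_{G_n,m}(h(\omega_x)h(\omega_y))\le\mu_{G_n,m}(\omega_x\omega_y).$$
By \eqref{good}, the set $A(K)$ has density tending to one. So Lemma \ref{screen} gives, for each $r$,
$$
\limsup_{n\to\infty}\frac1N\sum_x\sum_{y\in B_r(x)}\mu_{G_n,m}\big(h(\omega_x)h(\omega_y)\big)\le C_K .
$$
Let $\mu^0_m=\lim_\L\mu^0_{\L,m}$ on the tree. We use \eqref{cmp} with $S=B_r(x)$, the first bound of Lemma \ref{size}, Fourier inversion, and the bound $\mu_{G_n,m}(\omega_x^2)\le1/m$. Together they show that the left-hand side equals $\sum_{y\in B_r(o)}\mu^0_m(h(\omega_o)h(\omega_y))$.

As $m\downarrow0$ we have $\mu^0_m\to\mu^0$, because the monotone limits of the characteristic functions in $m$ and $\L$ commute. Letting $M\to\infty$ and then $r\to\infty$, we obtain
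$$\sum_y\mu^0(\omega_o\omega_y)\le C_K.$$

On a tree the event $\{o\leftrightarrow y\}$ is local, so \eqref{two} with bounded $h$ passes to $\mu^0$. The choice $M=1$ shows that $\mathsf E|C_o|<\infty$. Thus all clusters are finite.

Let $f$ have finite support $S$. By Lemma \ref{markov}, the conditional expectation $\mu^0(e^{\mathrm i\langle f,\omega\rangle}\mid\omega_{V\setminus\L})$ lies within $2\,\mathsf P(S\leftrightarrow V\setminus\L\mid\omega_{V\setminus\L})$ of a real number which is at least
$$\mu^0_\L(\cos\langle f,\omega\rangle)\ge\mu^0(\cos\langle f,\omega\rangle).$$
The error tends to zero in $L^1$ as $\L\uparrow V$. Hence the conditional expectation of $e^{\mathrm i\langle f,\omega\rangle}$ given the tail $\sigma$-algebra is real and at least its own mean, so it is constant. As $f$ is arbitrary, $\mu^0$ is trivial on the tail $\sigma$-algebra, that is, extremal.
\end{proof}

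\begin{rk}
With high probability a random $(k+1)$-regular graph is an expander and is locally close to $\Gamma^k$. So Theorems \ref{t2} and \ref{t3} apply to it. At every temperature the surface settles around an integer height, and it is described by the boundary law $l$. The periodic solutions of \cite{HKLR} are never observed there, nor is the state of \cite{AM} which is symmetric about a half-integer.
\end{rk}

\begin{rk}
For the Gaussian free field on $\Gamma^k$ the covariance decays like $k^{-d(o,y)}$ and is not summable. By assertion 4 of Theorem \ref{t3}, the integer constraint changes this behaviour at every temperature.
\end{rk}

\begin{rk}
Two questions remain open here. First, we do not know whether the set $\mathcal B$ in Theorem \ref{t1} is empty for every limit graph; we have shown this only under \eqref{H}. Second, the discrete Gaussian model $\alpha=2$ is not covered, because the decomposition \eqref{FK} behind Lemma \ref{rigid} is not available for it.
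\end{rk}

\end{document}
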